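\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\qedremark}{\hfill $\diamond$}
\DeclareMathOperator{\SE}{SE}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Res}{Res}
\newcommand{\R}{\mathbb{R}}
\newcommand{\body}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cor}{\mathcal{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\title[Swimming as a limit cycle]{Swimming as a limit cycle: stability and global attraction in a Navier-Stokes fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove that swimming in an unbounded three-dimensional Navier-Stokes fluid is a limit cycle of the $\SE(3)$-reduced equations.
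The swimmer is a neutrally buoyant body of arbitrary smooth shape with finitely many elastic modes, and it is free to translate and rotate.
It is driven by a periodic internal force which is either weak or slowly varying.
We show that there is exactly one periodic motion, that it is stable in the energy norm, and that it attracts every global weak solution of finite energy, however large.
The proof rests on a weighted estimate for the wake, which comes from the geometry of screw motions.
We finish by showing that for slow strokes the displacement per period converges to the holonomy of the Stokes connection.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we show that a periodically actuated elastic body, swimming freely in a three-dimensional Navier-Stokes fluid, settles into a unique periodic gait.
The body may have any smooth shape and is free to turn.
The small quantity is the rate of change of the actuation, so that we cover weak strokes of any frequency as well as large strokes performed slowly.

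\subsection{The limit cycle picture for swimming}

Jacobs and Vankerschaver \cite{JV12} described a body in a viscous fluid as a forced Lagrange-Poincar\'e system by dividing out the particle relabeling symmetry.
When the fluid fills $\R^3$ there is a second symmetry, the group $\SE(3)$ of rigid motions.
Jacobs \cite{Jac15} observed that after this second reduction a body at rest in still water becomes a stable equilibrium, and he asked whether periodic actuation turns it into a limit cycle.
Such a cycle would explain why swimming is both regular and robust: each stroke would displace the body by the same rigid motion, and disturbances would be forgotten.
For a finite-dimensional model of crawling, this picture was confirmed in \cite{EJ16} using the persistence of hyperbolic equilibria.
That argument does not apply to swimming, because the Stokes operator on an unbounded domain has no spectral gap.

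We give a positive answer for homogeneous, neutrally buoyant swimmers with finitely many linear springs.
Let $s \in S \subset \R^n$ be the shape of the body, and let the shape be driven by a force $f$ of period $T \geq 1$.
Our smallness condition is
\begin{equation} \label{eq:delta}
  \delta := \Big( \int_0^T |\dot f|^2 \, dt \Big)^{1/2} \leq \delta_0,
\end{equation}
where $\delta_0$ does not depend on $T$.
Under this condition the reduced equations have exactly one $T$-periodic solution.
It is stable in the energy norm, and it attracts every weak solution whose shape remains in $S$.
No bound is imposed on the initial energy.

\subsection{Stability of the gait}

We set up the reduced equations in section \ref{sec:swimmer} and construct the periodic solution $u_*$ in section \ref{sec:periodic}.
The main difficulty lies in its stability.
Two swimmers must be compared in their own frames.
If their angular velocities differ by $\omega$, then the difference of the two flows is driven by
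\[
  (\omega \times x) \cdot \nabla u_* - \omega \times u_* .
\]
The lever arm $x$ makes this term decay too slowly for the energy method.

We deal with it in two steps.
First, we take the force which the periodic swimmer exerts on the fluid and carry it along the path of the \emph{other} swimmer, through a fluid containing no body.
The resulting flow is small whatever the path, and it can be compared with the other solution by an energy argument.
Second, we control the dependence of this flow on the path.
This requires $|x| \nabla u_* \in L^2 + L^p$ for some $p < 3$, whereas Duhamel's formula and a bound on the speed only reach $p > 3$.
The missing decay is obtained in section \ref{sec:wake}.
It comes from the fact that a periodic swimmer follows the orbit of a screw motion, and such an orbit cannot both travel far and linger near one point.
The two steps are combined in Theorem \ref{thm:main}, and the motion in space is reconstructed in Theorem \ref{thm:phase}.

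To the best of our knowledge, this is the first stability theorem for self-propelled motion in an unbounded Navier-Stokes fluid in which a non-spherical body is free to rotate.
Steady self-propelled motions of rigid bodies were constructed in \cite{Gal99} (see also \cite{NRS26}), and symmetric ones were shown to be attainable in \cite{Sil02}.
Periodic motions of rigid bodies were constructed in \cite{GS09, Gal20}, and propulsion by oscillation is simulated in \cite{ER26}.
The return to rest of an unforced rigid body was established in \cite{EMT23, MT23}.
The closest result is that of Hishida \cite{His24}, who proved that small time-dependent motions of a rigid \emph{ball} are stable under small disturbances.
For a ball one can work in a frame which does not rotate, and the term above is absent.
Our use of relative energy goes back to \cite{Ser59}, and our use of Duhamel's formula on the whole time axis to \cite{KN96}.

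\subsection{Conventions}
We write $B_R$ for the ball of radius $R$ about the origin, $\lb x \rb = (1+|x|^2)^{1/2}$, and $\|\cdot\|_q$ for the norm of $L^q(\R^3)$.
The $L^2$ norm and inner product are $\|\cdot\|$ and $(\cdot,\cdot)$.
We will also use the spaces
\[
  Z = L^{7/4} \cap L^4, \qquad Y = L^2 + L^{7/3}, \qquad Y_1 = L^6 + L^{21/2}.
\]
By the Hardy-Littlewood-Sobolev inequality, $\|\varphi\|_{Y_1} \lesssim \|\nabla \varphi\|_Y$ when $\varphi$ decays at infinity.
The Leray projection is $\mathbb{P}$, and $K(\tau,x)$ is the kernel of $e^{\nu\tau\Delta}\mathbb{P}$.
We take two facts from \cite[Chapters 7 and 11]{LR02}.
The first is the bound $|\nabla^j K(\tau,x)| \lesssim (|x|+\sqrt\tau)^{-3-j}$.
The second is maximal regularity: if $\partial_t z - \nu \Delta z = h$ and $z(0)=0$, then $\partial_t z$ and $\nabla^2 z$ are bounded by $h$ in $L^2(0,t;L^q)$ for $1<q<\infty$, uniformly in $t$.
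Implicit constants depend only on the swimmer, the viscosity $\nu > 0$ and the number $d_0$ introduced below.
In particular they do not depend on $T$ or $f$.

\section{The swimmer as a dissipative Lagrangian system} \label{sec:swimmer}

Let $\body \subset \R^3$ be the closure of a bounded domain with smooth boundary and connected complement.
Let $S \subset \R^n$ be an open convex set containing $0$.
The shapes of the swimmer are given by a smooth family $\Theta_s$, $s \in S$, of volume preserving diffeomorphisms of $\R^3$ with $\Theta_0 = \mathrm{id}$.
We choose the unit of length so that $\body$ and the supports of all $\Theta_s - \mathrm{id}$ lie in one compact subset of $B_1$.
Put $\body_s = \Theta_s(\body)$ and $E_j(s) = (\partial_{s_j}\Theta_s)\circ\Theta_s^{-1}$.
For $\xi = (\ell,\omega,\sigma) \in \R^3\times\R^3\times\R^n$ define
\[
  R_\xi(s) = \ell + \omega\times x + \sigma\cdot E(s).
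\]
We assume throughout that
\begin{equation} \label{eq:A}
  \text{all derivatives of } (s,x)\mapsto\Theta_s(x) \text{ are bounded, and } \|R_\xi(s)\|_{L^2(\body_s)} \gtrsim |\xi| .
\end{equation}
The configuration manifold of the body consists of the embeddings $b = g\circ\Theta_s|_\body$ with $g \in \SE(3)$ and $s \in S$.

\begin{example}
Suppose that for each $s$ the fields $E_j(s)$ and the six rigid fields are linearly independent on $\body_s$.
Then \eqref{eq:A} holds after $S$ is replaced by any relatively compact convex open subset containing $0$.
If the $s_j$ are angles, so that $\Theta_s$ is periodic in each of them, then \eqref{eq:A} holds with $S = \R^n$. \qedremark
\end{example}

The body and the fluid both have density one.
The Lagrangian of the body is
\[
  L_B = \frac12\int_\body |\dot b|^2\,dx - \frac12|s|^2,
\]
and the shape is subject to the force $f(t) - \Gamma\dot s$, where $\Gamma$ is a symmetric positive definite matrix.
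Any positive definite stiffness matrix can be brought to this form by a linear change of $s$.
We fix $d_0 > 0$ and assume that $f \in H^1_{\rm loc}(\R)$ has period $T \geq 1$ and takes values in $S$, at distance at least $d_0$ from $\partial S$.

We reduce by $\SE(3)$ by writing the Eulerian velocity $u$ of the body and the fluid in the frame of $g(t)$.
At shape $s$ it belongs to
\[
  X_s = \{ u \in H^1(\R^3) \mid \nabla\cdot u = 0, \ u = R_\xi(s) \text{ on } \body_s \text{ for some } \xi \}.
\]
We write $\xi_u = (\ell_u,\omega_u,\sigma_u)$ and $V_u = \ell_u + \omega_u\times x$, and we let $H_s$ be the closure of $X_s$ in $L^2$.
The vector $\xi_u$ can be read off by pairing $u$ with smooth fields supported inside the body, so that
\begin{equation} \label{eq:local}
  |\xi_u| \lesssim \|u\|_{L^2(B_1)} \lesssim \|u\|_6 \lesssim \|\nabla u\| .
\end{equation}
If a frame moves with body velocity $g^{-1}\dot g = V = \ell+\omega\times x$, then the time derivative in the space frame is expressed by
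\[
  \D_V u = \partial_t u - V\cdot\nabla u + \omega\times u .
\]
We write $\D$ when the frame is clear, and we pass between the two frames without changing notation.
The friction is the bilinear form
\[
  a_s(u,\varphi) = 2\nu\int_{\R^3\setminus\body_s} \Def u : \Def\varphi \, dx + \Gamma\sigma_u\cdot\sigma_\varphi
  = \nu(\nabla u,\nabla\varphi) + \tilde\Gamma(s)\sigma_u\cdot\sigma_\varphi .
\]
Here $\Def$ is the symmetric gradient and $\tilde\Gamma_{ij} = \Gamma_{ij} - 2\nu\int_{\body_s}\Def E_i:\Def E_j$.
Since $\|\nabla u\|^2 = 2\|\Def u\|^2$ and $\Gamma > 0$, we have $a_s(u,u) \gtrsim \|\nabla u\|^2$.
The Lagrange-d'Alembert principle of \cite[Section 5]{JV12}, with the Cauchy stress as the viscous force, now reads
\begin{equation} \label{eq:EofM}
\begin{gathered}
  (\D_V u + u\cdot\nabla u,\varphi) + a_s(u,\varphi) + (s-f)\cdot\sigma_\varphi = 0 \quad \forall \varphi\in X_s, \\
  u \in X_s, \qquad \dot s = \sigma_u, \qquad V = V_u .
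\end{gathered}
\end{equation}
Test fields supported in the fluid give the Navier-Stokes equations.
The remaining ones give the Euler-Lagrange equations of the body, forced by the stress of the fluid.

We will need two elementary operators.
The first one transfers velocities between shapes, in the manner of \cite{IW77}.
For $\varphi\in X_0$ with $\xi = \xi_\varphi$ put
\[
  \Lambda_s\varphi = R_\xi(s) + (\Theta_s)_*\big(\varphi - R_\xi(0)\big).
\]
The next proposition follows directly from \eqref{eq:A} and \eqref{eq:local}.

\begin{prop} \label{prop:Lambda}
The map $\Lambda_s : X_0\to X_s$ is a bijection which preserves $\xi$ and changes fields only in a compact subset of $B_1$.
After the substitution $x = \Theta_s(x')$, the field $\Lambda_s\varphi$ becomes a linear expression in $(\varphi,\xi_\varphi)$, while $\nabla\Lambda_s\varphi$ and $(\partial_s\Lambda_s)\varphi$ become linear expressions in $(\varphi,\nabla\varphi,\xi_\varphi)$.
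On $B_1$ their coefficients are bounded and Lipschitz in $s$.
In particular, $\Lambda_s$ preserves the norms $\|\varphi\|_q$ and $\|\nabla\varphi\|$ up to constants, and $\|(\Lambda_s-\Lambda_{s'})\varphi\| \lesssim |s-s'|\,\|\nabla\varphi\|$.
\end{prop}

The second operator makes a field constant near the body.
Fix $\vartheta\in C_c^\infty(B_1)$ with $\int\vartheta = 1$ and write $\bar z = \int\vartheta z\,dx$.

\begin{prop} \label{prop:corrector}
There is a linear operator $\Cor$ such that, for divergence free $z$, the field $\Cor z$ is divergence free, is supported in a fixed compact subset of $B_2$, and equals $z-\bar z$ on $B_1$.
It satisfies $\|\Cor z\|_{W^{k,q}} \lesssim \|z-\bar z\|_{W^{k,q}(B_2)}$ for $k\geq-1$ and $1<q<\infty$, as well as
\begin{equation} \label{eq:DC}
  \|\D_V\Cor z\|_{H^k} \lesssim \|\D_V z\|_{H^k(B_2)} + |V|\,\|z-\bar z\|_{H^{k+1}(B_2)}, \qquad k=-1,0,
\end{equation}
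where $|V| = |\ell|+|\omega|$.
\end{prop}

\begin{proof}
The regularized Poincar\'e operator $A$ of \cite{CM10} maps $W^{k,q}(B_2)$ to $W^{k+1,q}(B_2)$ and satisfies $\curl Az = z$ for divergence free $z$.
Put $\Cor z = \curl(\chi A(z-\bar z))$, where $\chi\in C_c^\infty(B_2)$ equals one on $B_1$.
Since $\Cor$ annihilates constants, $\partial_t\Cor z = \Cor[\D_V z + V\cdot\nabla(z-\bar z) - \omega\times(z-\bar z)]$, which gives \eqref{eq:DC}.
\end{proof}

Note that if $\varphi\in H^1$ is divergence free, then $\varphi-\Cor\varphi$ lies in every $X_s$ and has $\sigma = 0$.

\begin{definition} \label{def:weak}
A \emph{weak solution} on $[0,t_1)$ consists of a locally Lipschitz curve $s$ in $S$ and a field $u\in L^2_{\rm loc}([0,t_1);H^1)$, weakly continuous in $L^2$, with $u\in X_s$ and $\dot s=\sigma_u$ for almost every $t$.
With $V = V_u$, we require for each $t<t_1$ that
\begin{gather}
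  \frac12\|u(t)\|^2 + \int_0^t \big[a_s(u,u)+(s-f)\cdot\dot s\big] \leq \frac12\|u(0)\|^2, \label{eq:energy} \\
  (u,\varphi)\Big|_0^t + \int_0^t\big[ -\lb\D_V\varphi,u\rb + (u\cdot\nabla u,\varphi) + a_s(u,\varphi) + (s-f)\cdot\sigma_\varphi\big] = 0. \label{eq:weak}
\end{gather}
The \emph{test fields} in \eqref{eq:weak} are those $\varphi\in L^2H^1\cap L^\infty L^4$ with $\D_V\varphi\in L^2H^{-1}$ and $\varphi\in X_s$ for almost every time.
\end{definition}

Weak solutions exist for all finite energy data until $s$ reaches $\partial S$; see Proposition \ref{prop:weak}.
If $S=\R^n$ they therefore exist for all time.

\section{Periodic motions} \label{sec:periodic}

In this section we construct a periodic solution of \eqref{eq:EofM}.
Energy estimates control $\nabla u$ but not $u$ itself.
To control $u$ we will view the swimmer as a force with zero resultant acting on a fluid which fills all of $\R^3$.

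\subsection{Localized forces}

\begin{definition}
A \emph{localized force of size $\epsilon$} is a time-dependent linear functional $F$ on the divergence free fields in $H^1$ such that
\[
  |F(t)(\varphi)| \leq k(t)\,\|\varphi-\bar\varphi\|_{L^2(B_2)} + \epsilon\,\|\nabla\varphi\|_{L^2(B_2)},
  \qquad \sup_t\int_t^{t+1}k^2 \leq \epsilon^2 .
\]
\end{definition}

\begin{prop} \label{prop:duhamel}
Let $F$ be a localized force of size $\epsilon$, carried along an arbitrary curve in $\SE(3)$.
Then in the space frame, for $-\infty\leq t_0<t$ and $\lambda\geq0$,
\[
  \Big\|\int_{t_0}^t e^{(t-t')(\nu\Delta-\lambda)}\big[F - \mathbb{P}\nabla\cdot(w\otimes u)\big]\,dt'\Big\|_Z
  \lesssim \epsilon + \sup\|w\|_{L^2\cap L^4}\,\sup\|u\|_{L^2\cap L^4}.
\]
\end{prop}

\begin{proof}
We argue by duality.
Let $\psi$ have norm one in $L^{7/3}$ or in $L^{4/3}$, and put $\varphi = e^{\nu\tau\Delta}\mathbb{P}\psi$.
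For $\tau\leq1$ the norms of $\varphi$ and $\nabla\varphi$ in $L^2+L^\infty$ are $O(\tau^{-3/8})$ and $O(\tau^{-7/8})$.
For $\tau\geq1$ we have $\|\nabla\varphi\|_\infty\lesssim\tau^{-8/7}$.
These norms are invariant under $\SE(3)$.
Hence the force contributes at most a constant times
\[
  \int_0^1\big(k(t-\tau)\tau^{-3/8}+\epsilon\tau^{-7/8}\big)d\tau + \int_1^\infty\big(k(t-\tau)+\epsilon\big)\tau^{-8/7}d\tau \lesssim\epsilon .
\]
The same bounds on $\nabla\varphi$ handle $w\otimes u\in L^1\cap L^2$.
\end{proof}

\subsection{The frozen problem}
Fix a small constant $\eta\leq d_0/2$.
By \emph{frozen data} we mean a $T$-periodic triple $(w,W,r)$, consisting of a divergence free field, a rigid field and a shape, such that almost everywhere
\[
  \|w\|_{L^2\cap L^4}\leq\eta, \qquad |W|\leq\eta, \qquad |r-f|\leq\eta, \qquad |\dot r|\leq\eta .
\]
For $0<\lambda\leq1$ we consider the following linear problem for $u\in X_r$ and $\theta\in\R^n$:
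\begin{gather}
  (\D_W u+\lambda u+w\cdot\nabla u,\varphi)+a_r(u,\varphi)+\theta\cdot\sigma_\varphi = 0 \quad\forall\varphi\in X_r, \label{eq:frozen1} \\
  \dot\theta+\lambda\theta = \sigma_u-\dot f. \label{eq:frozen2}
\end{gather}
Its Cauchy problem is treated in Appendix \ref{app:linear}.

\begin{prop} \label{prop:frozen}
If $\eta$ is small, then \eqref{eq:frozen1}--\eqref{eq:frozen2} has a unique $T$-periodic solution of finite energy.
Uniformly in $\lambda$,
\begin{equation} \label{eq:frozen_bounds}
  \sup_t\big(\|u\|_Z^2+\|\nabla u\|^2+|\theta|^2\big) + \int_0^T\big(\|\nabla u\|^2+\|\nabla u\|_4^2+\|\D_Wu+\lambda u\|^2\big) \lesssim\delta^2 .
\end{equation}
Moreover, $F(\varphi) = (\D_Wu+\lambda u+w\cdot\nabla u,\varphi)+\nu(\nabla u,\nabla\varphi)$ is a localized force of size $O(\delta)$.
\end{prop}

\begin{proof}
Solutions of the Cauchy problem satisfy
\[
  \Big(\frac12\frac{d}{dt}+\lambda\Big)\big(\|u\|^2+|\theta|^2\big)+a_r(u,u) = -\theta\cdot\dot f .
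\]
Thus the period map is an affine contraction of $H_{r(0)}\times\R^n$ and has a unique fixed point.
Integrating over a period gives $\int_0^T\|\nabla u\|^2\lesssim\delta\|\theta\|_{L^2(0,T)}$.
Next we test \eqref{eq:frozen1} with $\varphi=\theta\cdot E(r)$, which is supported in $B_1$ and has $\sigma_\varphi=\theta$.
After an integration by parts in time we find
\[
  \int_0^T|\theta|^2 \lesssim \int_0^T\|\nabla u\|\big(|\theta|+|\dot\theta|\big) \lesssim \int_0^T\|\nabla u\|\big(|\theta|+\|\nabla u\|+|\dot f|\big).
\]
Together these give $\int_0^T(\|\nabla u\|^2+|\theta|^2+|\dot\theta|^2)\lesssim\delta^2$, and so $\sup|\theta|\lesssim\delta$ because $T\geq1$.
Each unit interval $I$ contains a time at which $\|\nabla u\|^2\leq\int_I\|\nabla u\|^2$.
We apply Proposition \ref{prop:regularity} from that time and sum over consecutive intervals.
This proves \eqref{eq:frozen_bounds} except for the norm in $Z$.

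By \eqref{eq:frozen1} we have $F(\varphi-\Cor\varphi)=0$, so that $F(\varphi)=F(\Cor\varphi)$.
The bounds just proved and Proposition \ref{prop:corrector} then show that $F$ is localized of size $O(\delta)$.
In the space frame $u(t-jT)$ is a rigid copy of $u(t)$, so $e^{jT\nu\Delta}u(t-jT)\to0$ in $L^2$ as $j\to\infty$.
Hence $u$ is given by Duhamel's formula with $t_0=-\infty$.
Proposition \ref{prop:duhamel} yields $\sup\|u\|_Z\lesssim\delta+\eta\sup\|u\|_{L^2\cap L^4}$.
The last term is finite and can be absorbed.
\end{proof}

\subsection{The periodic solution}
For divergence free $\varphi$ we write
\[
  N_V(u)(\varphi) = \lb\D_Vu,\varphi\rb+(u\cdot\nabla u,\varphi)+\nu(\nabla u,\nabla\varphi)
\]
for the Navier-Stokes operator on all of $\R^3$.

\begin{thm} \label{thm:periodic}
If $\delta$ is small, then \eqref{eq:EofM} has a $T$-periodic solution $(u_*,s_*)$, with rigid velocity $V_*=\ell_*+\omega_*\times x$, such that
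\begin{equation} \label{eq:periodic_bounds}
  \sup_t\big(\|u_*\|_Z^2+\|\nabla u_*\|^2+|s_*-f|^2\big)+\int_0^T\big(\|\nabla u_*\|^2+\|\D_{V_*}u_*\|^2\big)\lesssim\delta^2 .
\end{equation}
The functional $F_*=N_{V_*}(u_*)$ is a $T$-periodic localized force of size $O(\delta)$, and
\begin{equation} \label{eq:Fstar}
  F_*(\varphi) = -\big(\tilde\Gamma(s_*)\dot s_*+s_*-f\big)\cdot\sigma_\varphi \qquad\forall\varphi\in X_{s_*}.
\end{equation}
\end{thm}

\begin{proof}
The set of frozen data is convex.
It is compact and metrizable for the weak-$*$ topology on $(w,W)$ and the uniform topology on $r$.
It is non-empty for $\delta\leq\eta$, since we may take $r(t)=\int_t^{t+1}f$.
By \eqref{eq:frozen_bounds} and the identity $\frac{d}{dt}(f+\theta)=\sigma_u-\lambda\theta$, the map
\[
  (w,W,r)\mapsto(u,V_u,f+\theta)
\]
sends this set to itself when $\delta$ is small.

This map is continuous.
Indeed, along a convergent sequence of data the solutions are bounded in $L^\infty H^1$ and their time derivatives are bounded in $L^2_{\rm loc}$.
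A subsequence therefore converges in $C([0,T];L^2_{\rm loc})$.
This allows us to pass to the limit in $w\otimes u$ and $W\otimes u$, and hence in \eqref{eq:frozen1} tested with $\Lambda_r\varphi$ for compactly supported $\varphi\in X_0$.
The limit is identified by uniqueness.

The Schauder-Tychonoff theorem now gives a fixed point for each $\lambda$.
The same compactness lets us send $\lambda\to0$, and the limit solves \eqref{eq:EofM} with the bounds \eqref{eq:frozen_bounds}.
The force $F_*$ is localized by the argument in Proposition \ref{prop:frozen}, and \eqref{eq:Fstar} restates \eqref{eq:EofM}.
\end{proof}

We put $v_*=\Lambda_{s_*}^{-1}u_*$.
From \eqref{eq:periodic_bounds} and Proposition \ref{prop:Lambda} we obtain
\begin{equation} \label{eq:vstar}
  \sup_t\|v_*\|_{H^1}\lesssim\delta, \qquad \sup_t\int_t^{t+1}\|\partial_tv_*\|_{L^2(B_1)}^2\lesssim\delta^2 .
\end{equation}

\section{The wake} \label{sec:wake}

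So far we have made no use of the path of the swimmer.
This path is the orbit of a single rigid motion, up to an excursion within each period.
We first show that such orbits are evenly spread, and then deduce the decay of the wake.

\begin{prop} \label{prop:screw}
Let $\gamma\in\SE(3)$, let $M\geq1$ be an integer, and suppose that $R=\max_{0\leq j\leq M}|\gamma^j0|$ is positive.
If $|x_0|\leq R/8$ and $\rho\geq|\gamma0|$, then any ball of radius $\rho$ contains $\gamma^jx_0$ for at most $CM\rho/R$ values of $j\in\{0,\dots,M\}$.
The constant $C$ is absolute.
\end{prop}

\begin{proof}
Note that $M\rho/R\geq1$.
By Chasles' theorem, $\gamma$ is a rotation through an angle $\alpha\in[0,\pi]$ about an axis, followed by a translation of length $\beta$ along that axis.
If $a$ is the distance from $0$ to the axis, then $R\leq M\beta+\min(2a,M\alpha a)$.

If $M\beta\geq R/2$, then projecting to the axis shows that the count is at most $1+2\rho/\beta\lesssim M\rho/R$.
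Otherwise $a\geq R/4$ and $M\alpha a\geq R/2$.
In this case the distance from $x_0$ to the axis lies between $a/2$ and $3a/2$.
Also $\alpha a\lesssim|\gamma0|\leq\rho$.
Projected along the axis, the points $\gamma^jx_0$ advance around a circle in steps of length comparable to $\alpha a$, and the ball covers an arc of length $O(\rho)$.
There are $O(1+M\alpha)$ turns, each contributing $O(\rho/\alpha a)$ points.
The total is $O(\rho/\alpha a+M\rho/a)=O(M\rho/R)$.
\end{proof}

\begin{thm} \label{thm:wake}
If $\delta$ is small, then $\sup_t\|\lb x\rb\nabla u_*(t)\|_Y\lesssim\delta$.
\end{thm}

\begin{proof}
For $N\geq1$ let $m(x)=\min(\lb x\rb,N)$ and $J=\sup_t\|m\nabla u_*\|_Y$, which is finite.
We will prove that $J\lesssim\delta+\delta J$ uniformly in $N$, and the theorem then follows by letting $N\to\infty$.
By \eqref{eq:periodic_bounds} it suffices to estimate $m\nabla u_*$ for $|x|\geq4$.

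Fix $t$ and let $g_\tau\in\SE(3)$ be the position of the swimmer at time $t-\tau$, as seen from its frame at time $t$.
Periodicity gives $g_{\tau+T}=\gamma g_\tau$ with $\gamma=g_T$.
By \eqref{eq:local}, \eqref{eq:periodic_bounds} and the Cauchy-Schwarz inequality, for small $\delta$,
\begin{equation} \label{eq:excursion}
  |g_\tau0|\leq\sqrt{\tau/2}\qquad\text{for }0\leq\tau\leq T .
\end{equation}
We write $\nabla u_*(t)$ by Duhamel's formula with $t_0=-\infty$ and split the integral according to the age $\tau$.

Consider first $\tau\leq1$.
The force acts within $B_3$, so it contributes $O(\delta|x|^{-5})$ for $|x|\geq4$.
For the nonlinear term $\nabla K*(u_*\cdot\nabla u_*)$ we use $m(x)\lesssim\lb x-g_\tau y\rb\,m(y)$ and $\|\lb x\rb\nabla K(\tau)\|_{4/3}\lesssim\tau^{-7/8}$.
By the inequalities of H\"older and Young, its contribution to $J$ is $O(J\sup\|u_*\|_4)=O(\delta J)$.

Now let $L\leq\tau\leq2L$, where $L\geq1$ is dyadic, and put $\kappa_L(x)=(|x|+\sqrt L)^{-5}$.
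These ages contribute to $|\nabla u_*(t,x)|$ at most a constant times
\[
  \int_L^{2L}\!\!\int\kappa_L(x-g_\tau y)\,d\mu_\tau(y)\,d\tau .
\]
Here $\mu_\tau$ is the sum of $|u_*(t-\tau,y)|^2dy$ and a point mass at $y=0$ of weight $k(t-\tau)+\delta$, where $k$ is the periodic function which bounds $F_*$.
Thus $\mu_\tau$ is $T$-periodic in $\tau$, and its mass has integral $O(\delta)$ over each unit interval.

Let $M=\lfloor2L/T\rfloor$ and $R=\max_{0\leq j\leq M}|\gamma^j0|$.
Write $\tau=\tau_0+jT$ with $0\leq\tau_0<T$.
From \eqref{eq:excursion} we get $|g_\tau0|\leq R+\sqrt L$ and $R\lesssim L$.
Therefore
\[
  m(x)\leq\big(|x-g_\tau y|+\sqrt L\big)+m(y)+\min(R,N).
\]
We estimate the three resulting terms in $L^{7/3}$.

(a) The first term replaces $\kappa_L$ by $(|x|+\sqrt L)^{-4}$, whose norm is $O(L^{-19/14})$.
It contributes $O(\delta L^{-5/14})$.

(b) In the second term the point mass is dominated by (a).
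For the rest, note that $\|mu_*\|_{Y_1}\lesssim\|\nabla(mu_*)\|_Y\lesssim J+\delta$.
Hence $m|u_*|^2$ has norm $O(\delta(J+\delta))$ in $L^{3/2}+L^{42/25}$.
Convolution with $\kappa_L$ maps this space to $L^{7/3}$ with norm $O(L^{-5/4})$.
The contribution is $O(\delta(J+\delta)L^{-1/4})$.

(c) If $R\leq16\sqrt L$, then the third term is dominated by (a).
Where $|y|\geq R/16$ it is dominated by (b).
In the remaining case $M\geq1$ and $|\gamma0|\leq\sqrt L$.
Moreover $g_\tau y=\gamma^jx_0$, where $x_0=g_{\tau_0}y$ satisfies $|x_0|\leq R/8$.
Consider
\[
  \Sigma(x)=\sum_{j=0}^M\kappa_L(x-\gamma^jx_0).
\]
Proposition \ref{prop:screw}, applied with $\rho=2^i\sqrt L$ for $i\geq0$, gives $\|\Sigma\|_\infty\lesssim ML^{-2}R^{-1}$.
Also $\|\Sigma\|_1\lesssim ML^{-1}$, so that $\|\Sigma\|_{7/3}\lesssim ML^{-11/7}R^{-4/7}$.
We multiply by $R$ and integrate against $d\mu_{\tau_0}(y)\,d\tau_0$ over one period.
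Since $MT\lesssim L$ and $R\lesssim L$, the contribution is at most a constant times
\[
  \delta T\,M\,L^{-11/7}R^{3/7}\lesssim\delta L^{-1/7}.
\]

All three bounds are summable over dyadic $L$, which proves that $J\lesssim\delta+\delta J$.
\end{proof}

\section{The limit cycle theorem} \label{sec:limit_cycle}

We can now compare an arbitrary weak solution $(u,s)$, with rigid velocity $V=\ell+\omega\times x$, to the periodic one.
Each is written in its own frame, and their distance in the reduced phase space is
\[
  d(t)=\|u(t)-u_*(t)\|+|s(t)-s_*(t)| .
\]

\begin{thm}[Limit Cycle Theorem] \label{thm:main}
Let the swimmer satisfy \eqref{eq:A}, and let $\nu,d_0>0$.
There exist $\delta_0>0$ and $C$ such that the following holds for every actuation $f$ as in section \ref{sec:swimmer} which satisfies \eqref{eq:delta}.
\begin{enumerate}
\item Every weak solution on $[0,t_1)$ satisfies
\[
  d(t)\leq C\big(d(0)+d(0)^{1/12}\big)\qquad\text{for all }t<t_1.
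\]
In particular, weak solutions exist for all time when $d(0)$ is small.
\item Every weak solution on $[0,\infty)$, whatever its energy, satisfies
\[
  |s-s_*|+|\dot s-\dot s_*|+|\ell-\ell_*|+|\omega-\omega_*|\to0
  \qquad\text{and}\qquad\int_t^{t+1}d^2\to0
\]
as $t\to\infty$.
\item The solution $(u_*,s_*)$ is the only $T$-periodic weak solution.
\end{enumerate}
\end{thm}

\begin{proof}
The proof has several parts, and we list them first.

{\bf Roadmap:}
\begin{enumerate}
\item[\bf 1.] We carry $F_*$ along the path of $(u,s)$ to obtain a flow $\tilde u$, and we modify $\tilde u$ near the body to obtain a test field $U$.
\item[\bf 2.] We show that $\tilde u-u_*$ is controlled by a small multiple of $\nabla(u-U)$.
\item[\bf 3.] We deduce that $U$ solves the equations of motion up to a residual which is controlled in the same way.
\item[\bf 4.] We absorb this residual in the relative energy inequality.
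\item[\bf 5.] We prove stability.
\item[\bf 6.] We prove attraction and uniqueness.
\end{enumerate}
Throughout, $\D=\D_V$ refers to the frame of $(u,s)$.

{\bf Step 1.}
Let $\tilde u$ be the solution on all of $\R^3$ of
\begin{equation} \label{eq:ghost}
  N_V(\tilde u)=F_*,\qquad\tilde u(0)=u_*(0).
\end{equation}
In the space frame this is the Navier-Stokes system with a localized force carried by the weak solution.
By Proposition \ref{prop:duhamel} and the contraction principle, it has a solution on $[0,t_1)$ with
\[
  \sup_t\|\tilde u\|_Z\lesssim\delta ,
\]
regardless of the size of $V$.
On bounded intervals $F_*$ and $\nabla\cdot(\tilde u\otimes\tilde u)$ lie in $L^2H^{-1}$, so $\tilde u\in L^2H^1$ and $\D\tilde u\in L^2H^{-1}$.
Put $z=\tilde u-u_*$ and
\[
  U=\Lambda_sv_*+z-\Cor z=\tilde u-\Cor z+(\Lambda_s-\Lambda_{s_*})v_* .
\]
On $B_1$ we have $U=\Lambda_sv_*+\bar z$.
Thus $U\in X_s$, with $V_U=V_*+\bar z$ and $\sigma_U=\dot s_*$.
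By Propositions \ref{prop:Lambda} and \ref{prop:corrector} and by \eqref{eq:vstar}, $U$ is a test field and $\sup\|U\|_Z\lesssim\delta$.
Finally let
\[
  y=u-U,\qquad q=s-s_*,\qquad\tilde q=q/\lb q\rb .
\]
Then $y\in X_s$, and
\begin{equation} \label{eq:kinematics}
  V=V_*+\bar z+V_y,\qquad\dot q=\sigma_y,\qquad|\xi_y|\lesssim\|\nabla y\|,\qquad|\xi_u|\lesssim\delta+\|\nabla y\| .
\end{equation}

{\bf Step 2.}
Subtracting $N_{V_*}(u_*)=F_*$ from \eqref{eq:ghost} and using \eqref{eq:kinematics}, we find that $z(0)=0$ and
\begin{equation} \label{eq:z}
  \D z-\nu\Delta z=-\mathbb{P}\big[\tilde u\cdot\nabla z+(z-\bar z)\cdot\nabla u_*\big]+\mathbb{P}\big[V_y\cdot\nabla u_*-\omega_y\times u_*\big].
\end{equation}
The translation $\bar z$, which we could not control in $L^2$ in time, appears only in the combination $z-\bar z$.
This reflects Galilean invariance.

Morrey's inequality gives $|z(x)-\bar z|\lesssim\lb x\rb\|\nabla z\|_{Y_1}$, and H\"older's inequality gives $\|\tilde u\cdot\nabla z\|_Y\leq\|\tilde u\|_3\|\nabla z\|_{Y_1}$.
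By Theorem \ref{thm:wake}, the first bracket in \eqref{eq:z} therefore has norm $O(\delta\|\nabla^2z\|_Y)$ in $Y$, and the second has norm $O(\delta\|\nabla y\|)$.
In the space frame the left side of \eqref{eq:z} is the heat operator.
Maximal regularity in $L^2$ and in $L^{7/3}$ then yields, for small $\delta$,
\begin{equation} \label{eq:z_estimate}
  \int_0^t\big(\|\D z\|_Y^2+\|\nabla^2z\|_Y^2\big)\lesssim\delta^2\int_0^t\|\nabla y\|^2 .
\end{equation}

To see that the left side is finite, regard \eqref{eq:z} as a linear equation for $z$, with the second bracket given.
The bounds above produce a solution satisfying \eqref{eq:z_estimate} by a Neumann series.
On bounded intervals both this solution and $z$ lie in $L^\infty Y$.
Their difference $\zeta$ solves the homogeneous equation.
Writing the first bracket in divergence form gives
\[
  \|\zeta(t)\|_Y\lesssim\int_0^t\big(\tau^{-7/8}+\tau^{-1/2}\big)\|\zeta(t-\tau)\|_Y\,d\tau,
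\]
and so $\zeta=0$.

{\bf Step 3.}
For $\varphi\in X_s$ define the residual
\[
  \Res(\varphi)=N_V(U)(\varphi)+\big(\tilde\Gamma(s)\dot s_*+s_*-f\big)\cdot\sigma_\varphi,
\]
and let $\|\Res\|$ be its norm with respect to $\|\nabla\varphi\|$.
Write $\varphi=\Lambda_s\hat\varphi$, and put $\varphi_*=\Lambda_{s_*}\hat\varphi$ and $U_1=\tilde u-\Cor z$.
By \eqref{eq:ghost} and \eqref{eq:Fstar},
\begin{align*}
  \Res(\varphi)={}&\underbrace{N_V(U)(\varphi)-N_V(U_1)(\varphi_*)}_{T_1}+\underbrace{\big[N_V(U_1)-N_V(\tilde u)\big](\varphi_*)}_{T_2}\\
  &+\big(\tilde\Gamma(s)-\tilde\Gamma(s_*)\big)\dot s_*\cdot\sigma_\varphi .
\end{align*}
The last term is $O(\delta|\tilde q|\,\|\nabla\varphi\|)$.

The fields $U$ and $U_1$ agree outside a compact subset of $B_1$, and so do $\varphi$ and $\varphi_*$.
Hence $T_1$ is an integral over $B_1$, where $U=\Lambda_sv_*+\bar z$ and $U_1=\Lambda_{s_*}v_*+\bar z$.
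Both accelerations contain the constant vector $\frac{d}{dt}\bar z+\omega\times\bar z$.
It drops out, because $\varphi-\varphi_*$ is divergence free with compact support and so has mean zero.
Using \eqref{eq:kinematics} we obtain $T_1=\Phi(s,\dot s)-\Phi(s_*,\dot s_*)$, where
\begin{multline*}
  \Phi(r,\dot r)=\int_{B_1}\Big\{\big[\Lambda_r\partial_tv_*+\dot r\cdot(\partial_r\Lambda_r)v_*+(\omega_*+\omega_y)\times\Lambda_rv_*\\
  +(\Lambda_rv_*-V_*-V_y)\cdot\nabla\Lambda_rv_*\big]\cdot\Lambda_r\hat\varphi+\nu\nabla\Lambda_rv_*:\nabla\Lambda_r\hat\varphi\Big\}\,dx .
\end{multline*}
After the substitution $x=\Theta_r(x')$, the shape $r$ enters only through bounded Lipschitz coefficients.
Therefore, by \eqref{eq:vstar},
\[
  |T_1|\lesssim\Big(|\tilde q|\big(\delta+\|\partial_tv_*\|_{L^2(B_1)}\big)+\delta\|\nabla y\|\Big)\|\nabla\varphi\| .
\]

Since $\Cor z$ is supported in $B_2$, we have
\[
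  |T_2|\lesssim\big(\|\D\Cor z\|_{H^{-1}}+\|\nabla\Cor z\|+\delta\|\Cor z\|_4\big)\|\nabla\varphi\| .
\]
The last two norms are $O(\|\nabla^2z\|_Y)$.
For the first one we use \eqref{eq:DC}, in which $V$ need not be small.
However, $\|z-\bar z\|_{L^2(B_2)}$ is both $O(\delta)$ and $O(\|\nabla^2z\|_Y)$, so \eqref{eq:kinematics} gives
\[
  |V|\,\|z-\bar z\|_{L^2(B_2)}\lesssim\delta\|\nabla^2z\|_Y+\delta\|\nabla y\| .
\]

We now integrate in time.
By \eqref{eq:vstar} and the embedding $H^1\subset L^\infty$ on unit intervals,
\[
  \int_0^t|\tilde q|^2\|\partial_tv_*\|_{L^2(B_1)}^2\lesssim\delta^2\Big(|q(0)|^2+\int_0^t\big(|\tilde q|^2+|\dot q|^2\big)\Big).
\]
Combining these bounds with \eqref{eq:z_estimate}, we arrive at
\begin{equation} \label{eq:residual}
  \int_0^t\|\Res\|^2\lesssim\delta^2|q(0)|^2+\delta^2\int_0^t\big(\|\nabla y\|^2+|\tilde q|^2\big).
\end{equation}

{\bf Step 4.}
Let $\En=\frac12\|y\|^2+\frac12|q|^2$.
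We add \eqref{eq:energy} to the identity $\frac12\frac{d}{dt}\|U\|^2=\lb\D U,U\rb$, integrated in time, and subtract \eqref{eq:weak} with $\varphi=U$.
Since $(u\cdot\nabla u,U)=-(U\cdot\nabla U,y)-(y\cdot\nabla U,y)$ and $\dot q=\sigma_y$, the result is
\[
  \En(t)+\int_0^ta_s(y,y)\leq\En(0)-\int_0^t\big[(y\cdot\nabla U,y)+\Res(y)\big].
\]
We have $|(y\cdot\nabla U,y)|\leq\|U\|_3\|y\|_6\|\nabla y\|\lesssim\delta\|\nabla y\|^2$, and so
\begin{equation} \label{eq:relative}
  \En(t)+\int_0^t\|\nabla y\|^2\lesssim\En(0)+\int_0^t\|\Res\|^2 .
\end{equation}

It remains to recover the damping of the shape.
For a test field $\psi$ which is Lipschitz in space, \eqref{eq:weak} and the definition of $\Res$ give
\begin{equation} \label{eq:difference}
  \frac{d}{dt}(y,\psi)=\lb\D\psi,y\rb+(u\otimes u-U\otimes U,\nabla\psi)-a_s(y,\psi)-q\cdot\sigma_\psi-\Res(\psi).
\end{equation}
Take $\psi=\tilde q\cdot E(s)$.
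This field is supported in $B_1$, and $q\cdot\sigma_\psi\geq|\tilde q|^2$.
Moreover $\|\D\psi\|\lesssim|\dot q|+|\tilde q|\,|\xi_u|$.
Using \eqref{eq:kinematics} and $|\tilde q|\leq1$, we find
\[
  \frac{d}{dt}(y,\psi)+|\tilde q|^2\lesssim\|\nabla y\|^2+|\tilde q|\big(\|\nabla y\|+\|\Res\|\big).
\]
As $|(y,\psi)|\lesssim\En$, it follows that $\int_0^t|\tilde q|^2$ is also bounded by the right side of \eqref{eq:relative}.
We now insert \eqref{eq:residual} and choose $\delta_0$ small enough to absorb the integral.
Since $z(0)=0$, Proposition \ref{prop:Lambda} gives $\En(0)\lesssim d(0)^2$.
Thus for all $t<t_1$,
\begin{equation} \label{eq:master}
  \En(t)+\int_0^t\big(\|\nabla y\|^2+|\tilde q|^2+\|\Res\|^2+\|\D z\|_Y^2+\|\nabla^2z\|_Y^2\big)\lesssim d(0)^2 .
\end{equation}

{\bf Step 5.}
From the definition of $U$ we have
\begin{equation} \label{eq:d}
  d\lesssim\|y\|+|q|+\|z\|,
\end{equation}
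so we need to estimate $\|z\|$.
Extend $z$ by zero for $t<0$, and let $\beta(t)^2=\int_{t-1}^t(\|\D z\|_Y^2+\|\nabla^2z\|_Y^2)$.
The dual of $Y$ is $L^2\cap L^{7/4}$, in which $z$ has norm $O(\delta)$.
Consequently
\[
  \|\nabla z\|^2\lesssim\|\nabla^2z\|_Y,\qquad\Big|\frac{d}{dt}\|z\|^2\Big|\lesssim\|\D z\|_Y,\qquad\|z\|\leq\|z\|_{7/4}^{14/17}\|z\|_6^{3/17}.
\]
The first and third inequalities give $\|z\|\lesssim\beta(t)^{3/34}$ at some time in $[t-1,t]$.
The second then gives $\|z(t)\|\lesssim\beta(t)^{3/34}+\beta(t)^{1/2}$.
As $\|z\|\lesssim1$, we conclude that
\begin{equation} \label{eq:z_L2}
  \|z(t)\|\lesssim\beta(t)^{1/12}.
\end{equation}
Together with \eqref{eq:master} and \eqref{eq:d}, this proves the inequality in (1).
If $d(0)$ is small then $s$ stays a fixed distance from $\partial S$, so the solution of Proposition \ref{prop:weak} is global.

{\bf Step 6.}
Let $t_1=\infty$.
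From now on constants may depend on the solution.
By \eqref{eq:master}, the quantities $q$, $\|u\|$ and $\xi_u$ are bounded, and $q\in H^1(0,\infty)$.
Hence $q\to0$.
Also $\beta\to0$, so $\|z\|\to0$ by \eqref{eq:z_L2}.

Let $\varphi\in X_0$ be Lipschitz with compact support.
By \eqref{eq:difference}, the function $(y,\Lambda_s\varphi)$ and its derivative are $O(\|\nabla y\|+|q|+\|\Res\|)$.
This function is therefore in $H^1(0,\infty)$ and tends to zero.
Such $\varphi$ are dense in $H_0$, and the inner products $(\Lambda_s\cdot,\Lambda_s\cdot)$ are uniformly equivalent and Lipschitz in $s$.
It follows that $\Lambda_s^{-1}y\rightharpoonup0$ in $H_0$, and in particular $\xi_y\to0$.
By \eqref{eq:kinematics} this proves the first limit in (2).

For the second limit we show that energy cannot accumulate at low frequencies, using test fields as in \cite{Mas84}.
Let $\Pi_\mu$ be the projection onto frequencies of modulus at most $\mu\leq1$.
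Let $\psi=\Pi_\mu\psi$ be divergence free with $\|\psi\|=1$, and put $\varphi(t')=e^{\nu(t-t')\Delta}\psi$ in the space frame.
We use $\varphi-\Cor\varphi$ in \eqref{eq:weak}.
The terms $\lb\D\varphi,u\rb$ and $\nu(\nabla u,\nabla\varphi)$ cancel.
We move all derivatives onto the test field in the remaining terms and apply Proposition \ref{prop:corrector}.
Each of them is then bounded by a constant times
\[
  \|\nabla\varphi(t')\|_{W^{1,\infty}}\lesssim\min\big(\mu^{5/2},(t-t')^{-5/4}\big).
\]
Integrating in $t'$ gives $\|\Pi_\mu u(t)\|\leq\|\Pi_\mu u(0)\|+C\mu^{1/2}$.
Since $U$ is bounded in $L^{7/4}$, it follows that $\sup_t\|\Pi_\mu y\|\to0$ as $\mu\to0$.
On the other hand $\|y\|\leq\|\Pi_\mu y\|+\mu^{-1}\|\nabla y\|$, so \eqref{eq:master} implies $\int_t^{t+1}\|y\|^2\to0$.
With \eqref{eq:d} this completes the proof of (2).

Finally, for a $T$-periodic weak solution the function $d$ is periodic, and so it vanishes by (2).
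\end{proof}

\begin{remark}
If the energy inequality holds from almost every initial time, then we may apply (1) from a late time at which $d$ is small, and we obtain $d(t)\to0$.
An actuation of period less than one is covered by taking for $T$ a multiple of its period.
By (3), the solution $(u_*,s_*)$ then has the original period. \qedremark
\end{remark}

\section{Geometric phases in the low Reynolds regime} \label{sec:phase}

We now reconstruct the motion in space.
Let $g_*$ solve $g_*^{-1}\dot g_*=V_*$ with $g_*(0)=\mathrm{id}$, and call $\gamma_*=g_*(T)$ the \emph{phase} of the limit cycle.
We will compare it with the phase predicted by the gauge theory of Shapere and Wilczek \cite{SW89}.

Let $\dot X_s$ be the completion of $X_s$ for the norm $\|\nabla u\|$.
Given $\sigma$, there is a unique $u\in\dot X_s$ with $\sigma_u=\sigma$ such that
\begin{equation} \label{eq:stokes}
  (\nabla u,\nabla\varphi)=0\qquad\text{for all }\varphi\in X_s\text{ with }\sigma_\varphi=0 .
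\end{equation}
This is the Stokes flow which exerts no net force or torque on the body.
Its rigid part $V^{\rm St}(s,\sigma)$ defines the \emph{Stokes connection}.
The holonomy of a $1$-periodic loop $c$ in $S$ is the value at time one of the solution of $g^{-1}\dot g=V^{\rm St}(c,\dot c)$ with $g(0)=\mathrm{id}$.

\begin{thm} \label{thm:phase}
Under the assumptions of Theorem \ref{thm:main} the following hold.
\begin{enumerate}
\item We have $g_*(t+T)=\gamma_*g_*(t)$, and the position $g$ of any global weak solution satisfies $g(jT)^{-1}g((j+1)T)\to\gamma_*$ as $j\to\infty$.
\item Let $c$ be any smooth $1$-periodic loop in $S$ and let $f(t)=c(t/T)$.
Then Theorem \ref{thm:main} applies for all large $T$, and as $T\to\infty$ the phase $\gamma_*$ converges to the holonomy of $c$ for the Stokes connection.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from the periodicity of $V_*$ and the convergence $V-V_*\to0$.

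For (2), note that $\delta^2=O(1/T)$.
By \eqref{eq:periodic_bounds}, the curves $s^T(\tau)=s_*(T\tau)$ converge uniformly to $c$.
The fields $u^T(\tau)=Tu_*(T\tau)$ have gradients bounded in $L^2(0,1;L^2)$, and $\sigma_{u^T}=ds^T/d\tau$.
Any weak limit therefore lies in $\dot X_{c(\tau)}$ and has $\sigma=\dot c$.

Test \eqref{eq:EofM} with $\chi(t/T)\Lambda_{s_*}\varphi$, where $\chi\in C_c^\infty(0,1)$ and $\varphi\in X_0$ is Lipschitz with compact support and $\sigma_\varphi=0$.
After integration by parts, the inertial terms are bounded by
\[
  C_{\chi,\varphi}\int_0^T\|\nabla u_*\|\big(T^{-1}+\|\nabla u_*\|\big)dt=O(1/T).
\]
Hence $\int_0^1\chi\,(\nabla u^T,\nabla\Lambda_{s^T}\varphi)\,d\tau\to0$, and every weak limit satisfies \eqref{eq:stokes}.
Thus $V_{u^T}\rightharpoonup V^{\rm St}(c,\dot c)$ in $L^2(0,1)$.
This implies uniform convergence of the solutions of the linear equation $dg/d\tau=gV_{u^T}$.
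\end{proof}

In particular, whenever the Stokes holonomy of a stroke is non-trivial, the same stroke performed slowly enough produces a limit cycle which really moves the swimmer.

\section{Conclusion}

In this paper we have shown that a weakly or slowly actuated swimmer in $\R^3$ has a unique periodic gait, which is stable and attracts all global weak solutions.
We were also able to identify its phase for slow strokes.
Several questions remain open.

{\bf Other bodies:}
We have assumed a homogeneous, neutrally buoyant body with finitely many linear springs.
A body of different density exchanges momentum with the fluid, so that $F_*$ acquires a non-zero resultant.
A body with infinitely many modes would require a new version of Step 3.

{\bf Two dimensions:}
Both \eqref{eq:local} and the integrability of the kernels in Proposition \ref{prop:duhamel} depend on the dimension.
Our proof does not apply to planar swimmers.

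{\bf Fast strokes:}
Some restriction like \eqref{eq:delta} is to be expected, since wakes become unstable at high Reynolds number.
It would be interesting to determine how the limit cycle first loses stability as $\delta$ grows.

\appendix

\section{The Cauchy problem for frozen data} \label{app:linear}

In this appendix we give the linear estimate which was used in Proposition \ref{prop:frozen}.

\begin{prop} \label{prop:regularity}
Let $\eta$ be small, let $(w,W,r)$ be frozen data, and let $\theta\in L^2_{\rm loc}$.
For each initial value in $H_{r(t_0)}$, equation \eqref{eq:frozen1} has a unique solution in $CL^2\cap L^2H^1$, and this solution satisfies the energy identity.
The same holds for the system \eqref{eq:frozen1}--\eqref{eq:frozen2}.
If $u(t_0)\in X_{r(t_0)}$ and $I=[t_0,t_0+2]$, then
\[
  \sup_I\|\nabla u\|^2+\int_I\big(\|\D_Wu+\lambda u\|^2+\|\nabla u\|_4^2\big)\lesssim\|\nabla u(t_0)\|^2+\int_I|\theta|^2 .
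\]
\end{prop}

\begin{proof}
Multiplying $u$ and $\theta$ by $e^{\lambda(t-t_0)}$ reduces the first equation to the case $\lambda=0$.
We work in the space frame which agrees with the moving frame $g(t)$ at time $t_0$.
By cutting off a vector potential of the rigid velocity and taking the flow, we obtain volume preserving diffeomorphisms $G_t$ which equal $g(t)$ on $B_1$ and the identity outside $B_3$.
They are Lipschitz in $t$ with values in every $C^k$.

Put $L_t=(G_t)_*\Lambda_{r(t)}$ and $u=L_tv$.
With $h=-w\cdot\nabla u$, equation \eqref{eq:frozen1} becomes an equation on the fixed space $X_0$:
\[
  (L_t\dot v,L_t\varphi)+\tilde a_t(v,\varphi)=(h-\dot L_tv,L_t\varphi)-\theta\cdot\sigma_\varphi\qquad\forall\varphi\in X_0 .
\]
Here $\tilde a_t$ is the pull-back of the friction.
It is symmetric, and by Proposition \ref{prop:Lambda} and \eqref{eq:local},
\[
  \tilde a_t(v,v)\gtrsim\|\nabla v\|^2,\qquad|\partial_t\tilde a_t(v,v)|\lesssim\|\nabla v\|^2,\qquad\|\dot L_tv\|\lesssim\|\nabla v\| .
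\]
The inner product $(L_t\cdot,L_t\cdot)$ is Lipschitz in $t$, and $\|h\|_{H^{-1}}\lesssim\eta\|u\|_4$.
Existence, uniqueness and the energy identity therefore follow from the variational method of \cite{Lio61}, with or without the coupling \eqref{eq:frozen2}.

Suppose for the moment that $h\in L^2(I;L^2)$ is given.
Testing the Galerkin approximations with $\dot v$ and applying Gronwall's lemma gives
\[
  \sup_I\|\nabla u\|^2+\int_I\|\partial_tu\|^2\lesssim\|\nabla u(t_0)\|^2+\int_I\big(\|h\|^2+|\theta|^2\big).
\]
At almost every time, $u$ solves the Stokes equations outside the body with force $h-\partial_tu$.
For zero boundary values in a smooth exterior domain, \cite[Lemma 1]{Hey80} bounds the $L^2$ norm of $\nabla^2u$ by the $L^2$ norms of the force and of $\nabla u$, with a constant depending only on the $C^3$ regularity of the boundary.
We apply this after subtracting a smooth, compactly supported, divergence free extension of the velocity of the body.
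By \eqref{eq:A} and Sobolev's inequality,
\[
  \|\nabla u\|_4\lesssim\|h\|+\|\partial_tu\|+\|\nabla u\| .
\]
Since $\|w\cdot\nabla u\|\leq\eta\|\nabla u\|_4$, a Neumann series gives a solution with $h=-w\cdot\nabla u$ which obeys the stated bound.
By uniqueness it is the solution found above.
\end{proof}

\section{Weak solutions} \label{app:weak}

In this appendix we record that the solutions of Definition \ref{def:weak} exist.
The construction is the usual Galerkin method; see \cite{DEGL01} for a related model in a bounded domain.

\begin{prop} \label{prop:weak}
For each $s(0)\in S$ and $u(0)\in H_{s(0)}$ there is a weak solution on an interval $[0,t_1)$, where either $t_1=\infty$ or $s(t)$ tends to $\partial S$ as $t\to t_1$.
\end{prop}

\begin{proof}
Choose linearly independent, compactly supported Lipschitz fields $\varphi_k\in X_0$ whose span is dense in $X_0$.
We arrange that compactly supported elements of $X_0$ can be approximated with supports in a fixed ball.
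We look for $u_N=\Lambda_{s_N}\sum_{k\leq N}c_k\varphi_k$ which solves \eqref{eq:EofM} for the test fields $\Lambda_{s_N}\varphi_k$, $k\leq N$.
This is an ordinary differential equation for $(s_N,c_1,\dots,c_N)$, and its solutions satisfy \eqref{eq:energy} with equality.
On bounded intervals, and as long as $s_N\in S$, the fields $u_N$ are therefore bounded in $L^\infty L^2\cap L^2H^1$ and the curves $s_N$ are uniformly Lipschitz.

The equation shows that each $(u_N,\Lambda_{s_N}\varphi_k)$ is equicontinuous in time.
Along a subsequence, $s_N$ converges uniformly and $u_N(t)$ converges weakly in $L^2$ for every $t$, up to the first time at which the limiting shape reaches $\partial S$.
It follows that $\xi_{u_N}$ converges pointwise and that $u_N$ converges strongly in $L^2L^2_{\rm loc}$.
The limit satisfies \eqref{eq:energy}.
It also satisfies \eqref{eq:weak} whenever $\Lambda_s^{-1}\varphi$ is compactly supported and Lipschitz in time with values in $X_0$.

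A general test field is approximated by such fields in two stages.
We first replace $\varphi$ by $\curl(\chi(x/R)\curl(-\Delta)^{-1}\varphi)$, where $\chi$ is a radial cutoff and $R$ is large.
We then mollify $\Lambda_s^{-1}\varphi$ in time.
The approximations converge in $CL^2\cap L^2H^1\cap L^8L^4$, and their derivatives $\D\varphi$ converge in $L^2H^{-1}$.
This is enough to pass to the limit in \eqref{eq:weak}.
\end{proof}

\end{document}
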